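\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\at}{\widetilde{\alpha}}
\newcommand{\bt}{\widetilde{b}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\Gr}{{\rm Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{irem}{Remark}

\begin{document}
\title[Strong monodromy conjecture]{Strong monodromy conjecture for defining polynomials of projective hypersurfaces having few points of small minimal exponent}
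\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ define a hypersurface $Z\subset\PP^{n-1}$ of degree $d$. Call a point of $Z$ bad if its minimal exponent is less than $n/d$. If the singularities of $Z$ are isolated, at most one of them is bad. We show that the strong monodromy conjecture for the topological zeta function of $f$, with or without multiplicities, follows from the one for the germs of $Z$, provided that the bad point is weighted homogeneous, or semi-weighted-homogeneous in linear coordinates. The dimension and the other singular points are arbitrary. This includes cases where $-n/d$ is not a root of the Bernstein-Sato polynomial although no linear vector field of nonzero trace annihilates $f$. We also prove a reduction theorem for singular loci of any dimension.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Z\subset\PP^{n-1}$ be defined by a homogeneous polynomial $f$ of degree $d\ge2$, where $n\ge3$. Put $\al:=n/d$. We write $\zeta_f(s)$ for the local topological zeta function of $f$ at $0$ (see \cite{DL}) and $b_f(s)=(s+1)\bt_f(s)$ for its Bernstein-Sato polynomial. For $q\in Z$ we define $\zeta_q(s)$ and $\bt_q(s)$ by using a local equation of $Z$, and we put $\zeta_q:=1$ for $q\notin Z$. The {\it minimal exponent} $\at_q$ is the smallest root of $\bt_q(-s)$, or $\infty$ at a smooth point. We call $q$ {\it bad} if $\at_q<\al$. The strong monodromy conjecture for a germ has two forms:
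\begin{itemize}
\item[(S)] every pole of $\zeta(s)$ is a root of $b(s)$;
\item[(S$^+$)] the product $b(s)\zeta(s)$ is a polynomial.
\end{itemize}

M.~Saito \cite{Sa4} proved (S$^+$) for $f$ when $Z$ is a reduced curve with weighted homogeneous singularities, and when $n\ge4$ and $Z$ has only homogeneous isolated singularities. Bath and Veys \cite{BV} proved the motivic form of (S) for possibly non-reduced curves whose reduction has weighted homogeneous singularities. Call a linear vector field of nonzero trace annihilating $f$ a {\it dilation} of $f$. Both papers use the fact that, for weighted homogeneous isolated singularities, $-\al$ is a root of $b_f(s)$ unless $f$ has a dilation. They then classify the exceptions.

We show that a hypothesis on the type of singularity is needed at one point only. A germ is {\it semi-weighted-homogeneous} with weights $w_i>0$ if, in some analytic coordinates, it is the sum of a polynomial of weighted degree $1$ with an isolated singularity and of terms of weighted degree $>1$. We say that it is {\it linearly} so if the coordinates can be taken affine-linear in an affine chart of $\PP^{n-1}$.

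\begin{ithm}\label{T1}
Assume $Z$ is reduced and has only isolated singularities. Then it has at most one bad point. If there is one, assume it is weighted homogeneous or linearly semi-weighted-homogeneous. If {\rm(S)} $($resp.\ {\rm(S$^+$)}$)$ holds at the singular points of $Z$, then it holds for $f$.
\end{ithm}

Linearity is automatic when $\max w_i\le2\min w_i$, since replacing the coordinates by their linear parts then does not change the weight filtration. As (S$^+$) is known for semi-weighted-homogeneous germs \cite{BBV}, we get the following unconditional statement.

\begin{icor}\label{C1}
Assume $Z$ is reduced and all its singularities are semi-weighted-homogeneous. Assume each of them satisfies $\sum w_i\ge n/d$, or satisfies $\max w_i\le2\min w_i$, or is weighted homogeneous. Then $b_f(s)\zeta_f(s)$ is a polynomial.
\end{icor}

The alternative ``root or dilation'' is false in this generality for every $n$, see Remark~\ref{R5.1}. It is replaced by the following, where $\mu_q$ denotes the Milnor number and no conjecture is assumed.

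\begin{ithm}\label{T2}
Let the singularities of $Z$ be as in Theorem~{\rm\ref{T1}}, and assume $\bt_f(-\al)\ne0$. Then there is a bad point, all the other singular points are weighted homogeneous, and
\begin{equation}\label{E}
\sum_{q\in{\rm Sing}\,Z}\frac{\mu_q}{n-d\,\at_q}=(d-1)^{n-1}.
\end{equation}
Moreover $f$ degenerates under a one-parameter subgroup of ${\rm GL}_n$ to a polynomial $f_0$ having a dilation, and $\zeta_f=\zeta_{f_0}$ is a $\Q$-linear combination of the $\zeta_q$ for $q\in\PP^{n-1}$.
\end{ithm}

We obtain \eqref{E} by taking the higher residue pairing of a primitive of the volume form with the Hessian, somewhat as in Bott's residue formula. Comparison with the weight of the discriminant then shows that the degeneration preserves the Milnor numbers.

Now let $Z$ be any hypersurface, possibly non-reduced or with non-isolated singularities. Let $\beta(s)$ be the monic factor of ${\rm lcm}_{q\in Z}\,\bt_q(s)$ formed by all its roots greater than $-\al$, with their multiplicities.

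\begin{ithm}\label{T3}
Assume $\beta(s)=1$, or $\beta(s)=s+\gamma$ with $\gamma\ge\al-1$. Then either $\bt_f(-\al)=0$, or $\beta\ne1$ and $f$ has a dilation. If {\rm(S)} holds at all points of $Z$, it holds for $f$. The same is true for {\rm(S$^+$)} if $\beta=1$, or if $-\al$ is a pole of none of the $(s+1)\zeta_q(s)$.
\end{ithm}

\begin{icor}\label{C2}
Assume $Z$ has only finitely many bad points, and is analytically defined at each of them by a weighted homogeneous polynomial with positive weights, whose singularity need not be isolated. If {\rm(S)} holds at all points of $Z$, it holds for $f$.
\end{icor}

The main tool is a theorem of Chen and Dirks \cite{CD} on Hodge modules. A localization formula (Proposition~\ref{P1.1}) replaces the classifications mentioned above. When $\beta=1$, the existence of the root also follows from Park's computation of the minimal exponent of a cone \cite{Pa}. The uniqueness of the bad point in Theorem~\ref{T1} also follows from the semicontinuity of the spectrum \cite{Va2}. For other results on the root $-n/d$, see \cite{Wa} for tame divisors and \cite{DY}, \cite{Wu} for hyperplane arrangements.

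\begin{irem}
Both (S) and (S$^+$) pass from $f$ to its powers, see \cite[Remarks 1 and 4.2]{Sa4}. If $n\ge4$ and $Z_{\rm red}$ has isolated singularities, then $Z$ is irreducible. Hence Corollary~\ref{C1} contains \cite[Theorems 3 and 4]{Sa4}.
\end{irem}

\begin{irem}
One would like to have Theorem~\ref{T1} with no hypothesis on the bad point $p$. We do not prove this. For (S), the case left open is the one where $p$ is not linearly semi-weighted-homogeneous and $\bt_p(-s)$ has at least two roots, counted with multiplicity, in $[\frac{n-1}d,\frac nd)$. We treat only the topological zeta function.
\end{irem}

\tableofcontents
\numberwithin{equation}{section}

\section{Topological zeta function}\label{S1}

Put $m:=n-1$. Let $\pi:Y\to\PP^m$ be an embedded resolution of $Z$, with divisors $D_i$ and numerical data $(N_i,\nu_i)$. Put $l_i:=N_is+\nu_i$ and $\phi(y):=\prod_{y\in D_i}l_i^{-1}$. In terms of integration with respect to the Euler characteristic, $\zeta_q=\int_{\pi^{-1}(q)}\phi\,d\chi$. Blowing up the origin of $\C^n$ and pulling back $\pi$, we get
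\begin{equation}\label{1.1}
(ds+n)\,\zeta_f=\int_Y\phi\,d\chi=\int_{\PP^m}\zeta_q\,d\chi.
\end{equation}

Suppose $f$ has a dilation. Its semisimple part also annihilates $f$, and is diagonal in suitable coordinates. The diagonal fields annihilating $f$ form a vector space defined over $\Q$. So $f$ is annihilated by $\sum e_ix_i\dd_i$ for some $e\in\Z^n$ with $\tr e:=\sum e_i\ne0$.

\begin{prop}\label{P1.1}
Assume $\sum e_ix_i\dd_if=0$ with $e\in\Z^n$. Let $P_j\subset\PP^m$ be defined by $x_i=0$ for all $i$ with $e_i\ne j$. Then
\[
(\tr e)\,\zeta_f=\sum_{j\in\Z}j\int_{P_j}\zeta_q\,d\chi.
\]
In particular, if $f$ has a dilation, $\zeta_f$ is a $\Q$-linear combination of the $\zeta_q$.
\end{prop}

\begin{proof}
Let $T=\C^*$ act on a smooth projective variety $M$. For $y\in M^T$, let $\tr T_yM$ be the sum of the tangent weights. We recall the classical identity
\begin{equation}\label{1.2}
\int_{M^T}\tr T_yM\,d\chi=0.
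\end{equation}
Indeed, let $d^+_C$ and $d^-_C$ be the numbers of positive and negative weights along a component $C$ of $M^T$. By \cite{BB} the Poincar\'e polynomial of $M$ equals $\sum_Ct^{2d_C^\pm}P_C(t)$ for either sign. Differentiating at $t=-1$ gives $\sum_C\chi(C)(d_C^+-d_C^-)=0$. Apply this to the fixed locus of the $k$th roots of unity, multiply by Euler's function $\varphi(k)$, and sum over $k$. This gives \eqref{1.2}, since $\sum_{k|a}\varphi(k)=|a|$.

Now let $T$ act with weights $e$, and take $\pi$ equivariant. At $y\in Y^T$ choose coordinates adapted to the divisor, with weights $a_1,\dots,a_m$. Put $l_i=1$ for the coordinates which do not define a component, and set $\kappa(y):=\sum a_il_i$. With $D_I:=\bigcap_{i\in I}D_i$ and $D_\emptyset:=Y$, we have
\[
\kappa(y)\phi(y)=\sum_ia_i\prod_{k\ne i}l_k^{-1}=\sum_{I:\,y\in D_I}(\tr T_yD_I)\prod_{k\in I}(l_k^{-1}-1).
\]
So $\int_{Y^T}\kappa\phi\,d\chi=0$ by \eqref{1.2}.

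In a standard chart around a point of $P_j$, the equation of $Z$ has weight $-dj$ and the volume form has weight $\tr e-nj$. Hence $\kappa=\tr e-j(ds+n)$ over $P_j$. Non-fixed points do not contribute to Euler characteristics, so the assertion follows from \eqref{1.1}.
\end{proof}

\begin{rem}\label{R1.2}
A semi-weighted-homogeneous germ has finite monodromy and minimal exponent $\at=\sum w_i$. The weighted blowup is an embedded $\Q$-resolution, see \cite[Section 2.2]{BBV}. It shows that $(s+1)(s+\at)\zeta(s)$ is a polynomial. It also shows that $\zeta(s)$ depends only on the weights, since this is true of the Euler characteristics of the strata of the exceptional divisor.
\end{rem}

\section{Microlocal $V$-filtration}\label{S2}

Let $X=\C^n$ and $S=\C[x_1,\dots,x_n]$, and let $D$ be the Weyl algebra. Let $B=B_f:=S[u,u^{-1}]\de$ be the microlocal graph module, where $u=\dd_t^{-1}$ and $s=-\dd_tt$. Explicitly, for $g\in S$,
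\[
\dd_i(gu^j\de)=\bigl(\dd_ig-u^{-1}g\,\dd_if\bigr)u^j\de,\qquad s(gu^j\de)=-(j+u^{-1}f)gu^j\de.
\]
Put $F_jB:=u^{-j}S[u]\de$ and $G:=D[s,u]\de$. We use the following facts and their local versions, see \cite{Sa3}, \cite{Sa2}.
\begin{itemize}
\item[(V1)] There is a canonical exhaustive decreasing filtration $V$ of $B$ by $D[s]$-modules, discretely indexed by $\Q$, with $uV^c=V^{c+1}$ and with $N:=s+c$ nilpotent on $M^c:=\Gr_V^cB$.
\item[(V2)] Up to a shift of $F$, the module $(M^c,F)$ is a direct factor of the filtered $D$-module underlying the vanishing cycle mixed Hodge module. Its weight filtration is a shifted monodromy filtration of $N$, and $F_j\cap\im N^r=N^rF_{j-r}$.
\item[(V3)] The minimal polynomial of $s$ on $G/uG$ is $\bt_f(s)$. The minimal exponent is the largest $c$ with $\de\in V^c$.
\end{itemize}
The filtration $V$ is separated. Indeed, $\bigcap_cV^c$ is a proper submodule of $B$, and $B$ is simple, being a connection of rank one on $X\times\C^*$.

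Grade $B$ by $\deg x_i=\frac1d$, $\deg u=1$, $\deg\de=\al$. The filtrations are graded, and
\begin{equation}\label{2.1}
\textstyle\sum_i\dd_ix_i=d(k+s)\quad\text{on }B_k.
\end{equation}
For a linear form $z$ and $h:=f|_{z=1}$, setting $z=1$ identifies $B[z^{-1}]_k$ with $B_h$. This is compatible with $F$, $V$ and $s$.

Let $M$ be $M^c$, or a subquotient of it coming from the category of mixed Hodge modules. By \eqref{2.1}, $M$ is monodromic, and $M_k$ is the generalized eigenspace of $\sum\dd_ix_i$ for the eigenvalue $d(k-c)$. Consider the Koszul complex of the $x_i$ starting at $M_k$, and that of the $\dd_i$ ending at $M_k$. By \cite[Theorems 1.1 and 1.2]{CD}, the first is filtered acyclic for $k>c$, the second is filtered acyclic for $k<c$, and both are strict for $k=c$. With $\mm=(x_1,\dots,x_n)$, this gives the following.
\begin{itemize}
\item[(a)] If $k>c$, then $H^i_\mm(\Gr^F_jM)_k=0$ for all $i,j$.
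\item[(b)] If $k<c$, then $F_jM_k=\sum\dd_iF_{j-1}M_{k+1/d}$.
\item[(c)] The map $(x_i):M_c\to(M_{c+1/d})^n$ is strict, and
$F_jM_c\cap\sum\dd_iM=\sum\dd_iF_{j-1}M_{c+1/d}$.
\end{itemize}
(For (a), the acyclicity says that ${\rm Ext}^i_S(S/\mm,\Gr_j^FM)$ vanishes in degrees $>c$. The same then holds with $S/\mm^r$ for all $r$.)

\begin{lem}\label{L2.1}
If $a\in B_k$ lies in $V^c$ outside the origin and $c\le k$, then $a\in V^c$. If $\at_q\ge\al-1$ for all $q\in Z$, then $\beta(s)\de\in V^\al$.
\end{lem}

\begin{proof}
By (a), for $c'<k$ no nonzero element of $M^{c'}_k$ is supported at the origin. This gives the first assertion. Outside the origin, ${\rm lcm}_q\,\bt_q(s)$ sends $\de$ into $uG\subset V^\al$. Its factors $s+c$ with $c\ge\al$ are injective on $B/V^\al$. So the second assertion follows from the first.
\end{proof}

\begin{lem}\label{L2.2}
If $\bt_f(-\al)\ne0$, then $\de\in\sum\dd_iG$.
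\end{lem}

\begin{proof}
Modulo $\sum\dd_iG$, the space $uG$ is spanned by the $s^rgu^j\de$ with $j\ge1$ and $g$ homogeneous. These have degree $>\al$. Hence $\bt_f(s)\de\in\sum\dd_iG$. By \eqref{2.1} this element is congruent to $\bt_f(-\al)\de$.
\end{proof}

\begin{lem}\label{L2.3}
Assume the set of bad points is finite and non-empty. Then it consists of one point $p$, we have $\at_p\ge\frac{n-1}d$, and $\mm_p\de\subset V^\al$ for a local equation of $Z$ at $p$.
\end{lem}

\begin{proof}
The filtration $V$ induces graded ideals $I^c$ of $S=\Gr_0^FB$, with $I^c/I^{>c}=\Gr^F_0M^c$. Near $q$ we have $F_{-1}\subset V^{\at_q+1}$. So the sheaf on $\PP^m$ associated with $S/I^\al$ is supported exactly at the bad points. By (a), all its global sections come from constants. It is therefore the structure sheaf of one reduced point $p$.

For $c=\at_p$, the module $\Gr_0^FM^c$ defines a nonzero sheaf supported at $p$, but it vanishes in degree $\frac{n-1}d<\al$. So $\frac{n-1}d\le c$ by (a). In particular $F_{-1}\subset V^\al$ near $p$, and the last assertion follows.
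\end{proof}

Put $\Sigma:=\{q\in Z\mid\at_q\le\al\}$. This is a closed subset of $Z$.

\begin{prop}\label{P2.4}
Assume $\at_q>\al-1$ for all $q$. Let $C$ be a connected component of $\Sigma$ containing no bad point. Let $r\ge1$ be the largest multiplicity of $-\al$ as a root of $\bt_q(s)$ for $q\in C$. Then $(s+\al)^{r+1}$ divides $\bt_f(s)$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{L2.1} we have $uG\subset V^{>\al}$ and $\beta(s)\de\in V^\al$. By (V3), the element $a:=N^{r-1}\beta(s)\de$ of $M^\al$ is then killed by $N$.

Let $U\subset X\setminus\{0\}$ be the preimage of the complement of $\Sigma\setminus C$. On $U$ we have $\de\in V^\al$, $F_{-1}M^\al=0$, $N^r\de=0$ and $N^{r-1}\de\ne0$. Thus $a|_U=\beta(-\al)N^{r-1}\de$ is a nonzero section of $F_{r-1}$, supported on the cone over $C$. By (V2),
\[
F_{r-1}\cap\im N^r=0,\qquad F_{r-2}\cap\im N^{r-1}=0\qquad\text{on }U.
\]
So $a|_U$ has nonzero image in $(\Ker N\cap\im N^{r-1})/(\Ker N\cap\im N^r)$. This module is pure, hence decomposes by strict support. Let $M$ be a summand in which the image $a'$ of $a$ is nonzero on $U$. The support of $M$ is contained in the cone over $C$ and is not $\{0\}$. It follows that $F_{r-2}M=0$, and that $a'\in F_{r-1}M$ outside the origin.

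The element $a'$ has degree $\al$. By (a) we have $x_ia'\in F_{r-1}M$ for all $i$. Since $M$ has no submodule supported at $0$, (c) gives $a'\in F_{r-1}M$. Since $M$ has no quotient supported at $0$, we have $M_\al=\sum\dd_iM_{\al+1/d}$. By (c) again, $a'\in\sum\dd_iF_{r-2}M=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S3}

We begin with a reduction, which will also be used for Theorem~\ref{T1}.

\begin{lem}\label{L3.1}
Assume that $\bt_f(-\al)=0$, or that $\zeta_f$ is a linear combination of the $\zeta_q$. If {\rm(S)} holds at all points of $Z$, it holds for $f$. The same is true for {\rm(S$^+$)} in each of the following cases.
\begin{itemize}
\item[(i)] No $(s+1)\zeta_q$ has a pole at $-\al$.
\item[(ii)] We have $\at_q>\al-1$ for all $q$, and $(s+1)\zeta_q$ has no pole at $-\al$ when $q$ lies in a connected component of $\Sigma$ containing a bad point.
\end{itemize}
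\end{lem}

\begin{proof}
Each $\bt_q$ divides $\bt_f$. This settles the case of a linear combination, and by \eqref{1.1} it settles all poles other than $-\al$. It remains to check (S$^+$) at $-\al$ when $\bt_f(-\al)=0$.

Let $r\ge0$ be the largest pole order of the $(s+1)\zeta_q$ at $-\al$. By \eqref{1.1}, the pole order of $(s+1)\zeta_f$ is at most $r+1$. If $r=0$ we are done. Otherwise we are in case (ii). At a point $q$ where $r$ is attained, $(s+\al)^r$ divides $\bt_q$ by (S$^+$). So $q\in\Sigma$, and Proposition~\ref{P2.4} applies to its component.
\end{proof}

We now prove Theorem~\ref{T3}. Assume $\bt_f(-\al)\ne0$, and put $j:=\deg\beta\le1$. By Lemmas~\ref{L2.1} and \ref{L2.2},
\[
\textstyle\beta(s)\de\in F_jV^\al B_\al\cap\sum\dd_iB.
\]
On the Koszul complex of the $\dd_i$ ending in degree $\al$, the operator $s+\al$ is homotopic to zero by \eqref{2.1}. It is invertible on $B/V^\al$, so this complex is acyclic for $B/V^\al$. Hence
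\begin{equation}\label{3.1}
\textstyle V^\al B_\al\cap\sum\dd_iB=\sum\dd_iV^\al B_{\al+1/d}.
\end{equation}
Apply (c) to $M^\al$, and then (b) successively to the $M^c$ with $c>\al$. The process stops, since $F_jB_\al$ is finite-dimensional and $V$ is separated. We get
\[
\textstyle\beta(s)\de\in\sum\dd_iF_{j-1}B_{\al+1/d}.
\]
Since $d\ge2$, we have $F_{-1}B_{\al+1/d}=0$. So $j=1$, and $(s+\gamma)\de=\sum\dd_i(\ell_i\de)$ for some linear forms $\ell_i$. With $\xi:=\sum\ell_i\dd_i$, this reads
\[
\gamma-u^{-1}f=\tr\xi-u^{-1}\xi(f).
\]
Thus $\xi-\frac1d\sum x_i\dd_i$ annihilates $f$ and has trace $\gamma-\al\ne0$. Theorem~\ref{T3} now follows from Proposition~\ref{P1.1} and Lemma~\ref{L3.1}.\qed

\begin{proof}[Proof of Corollary~{\rm\ref{C2}}]
We check the hypothesis of Theorem~\ref{T3}. If there is no bad point, then $\beta=1$. Otherwise let $p$ be as in Lemma~\ref{L2.3}. Take coordinates $y_i$ at $p$ in which a local equation has weighted degree $1$ for weights $w_i$. Then
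\[
\textstyle(s+\sum w_i)\de=\sum w_i\dd_{y_i}(y_i\de)\in V^\al.
\]
By (V3) we get $\beta(s)=s+\at_p$, and $\at_p\ge\al-\frac1d$.
\end{proof}

\begin{rem}
Theorem~\ref{T3} allows bad loci of positive dimension. Let $f$ be the determinant of a general $d\times d$ matrix of linear forms in $n\le3d$ variables. By transversality, the germs of $Z$ are those of generic $k\times k$ determinants. These have $b(s)=(s+1)\cdots(s+k)$ and a resolution with numerical data $(j,j^2)$, $1\le j\le k$. So (S) holds on $Z$ and $\beta(s)$ divides $s+2$. Hence (S) holds for $f$.
\end{rem}

\section{Isolated singularity case}\label{S4}

From now on $Z$ is reduced with isolated singularities. Fix linear coordinates $z,y_1,\dots,y_m$ such that $Z\cap\{z=0\}$ is smooth, and put $h:=f|_{z=1}$. For a critical point $q$ of $h$, let
\[
\G_q:=\widehat{\mathcal O}_q((u))\de\Big/\sum\dd_{y_i}\bigl(\widehat{\mathcal O}_q((u))\de\bigr)
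\]
be the formal Gauss-Manin system. Its Brieskorn lattice $\Hc_q$ is the image of $\widehat{\mathcal O}_q[[u]]\de$, and $\Hc_q/u\Hc_q$ is the Milnor algebra. Put $F_j\G_q:=u^{-j}\Hc_q$. Setting $z=1$ gives a map $B\to\G_q$.

Let $h(q)=0$, so that $q\in{\rm Sing}\,Z$. Then $\G_q$ has a $V$-filtration, and $B\to\G_q$ preserves $F$ and $V$. The part of $\Gr_V^cB_h$ killed by $\mm_q$ maps isomorphically onto $\Gr_V^c\G_q$ as a filtered space. This is the description of the Hodge filtration on vanishing cohomology by the Brieskorn lattice, see \cite{SS}, \cite{Sa1}. In particular $\Hc_q\subset V^{\at_q}$, the class of $\de$ in $\Gr_V^{\at_q}\G_q$ is nonzero, and the class of $g\de$ there is $g(q)\de$.

Let $x_1,\dots,x_n$ be any linear coordinates. Let $e\in\Z^n$ satisfy $e\cdot\nu\ge0$ for every monomial $x^\nu$ of $f$. For $q=[q_1:\dots:q_n]$ put
\[
e_q:=\max\{e_i\mid q_i\ne0\}.
\]
Let $B_k^{\ge l}\subset B_k$ be spanned by the monomials $x^\nu u^j\de$ with $e\cdot\nu\ge l$.

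\begin{lem}\label{L4.1}
Let $q\in{\rm Sing}\,Z$, $k\in\frac1d\Z$, $c\in\Q$ and $l\in\Z$ satisfy
\[
k>c,\qquad l+\tr e<d\,e_q(k-c)+1.
\]
For every $\sigma\in F_j\Gr_V^c\G_q$ there is $a\in F_jV^cB\cap B_k^{\ge l}$ whose class is $\sigma$ in $\Gr_V^c\G_q$ and is zero in $\Gr_V^c\G_{q'}$ for all other singular points $q'$.
\end{lem}

\begin{proof}
Consider the polynomial $f(\la^ex):=f(\la^{e_1}x_1,\dots,\la^{e_n}x_n)$ on $X\times\C$, with its modules $\widetilde B$ and $\widetilde M^c$. They are graded by the degree, with $\deg\la=0$. They are also graded by a weight, for which $x_i,\la,u,\de$ have weights $e_i,-1,0,0$. The family is trivial over $\la\ne0$. There the sections of weight $l$ are the $\la^{-l}a(\la^ex)$, where $a$ is a section for $f$.

We may assume $q_1=1$ and $e_1=e_q$. Use the coordinates $\la$, $x_1$ and $\eta_i:=x_i-q_i\la^{e_1-e_i}x_1$ for $i\ge2$. Put $\Gamma:=\{\eta=0\}\cong\C^2$ and $\Gamma^*:=\Gamma\cap\{\la x_1\ne0\}$, with inclusions $\iota:\Gamma^*\to\Gamma$ and $\varepsilon:\Gamma\to X\times\C$. Then $\Gamma^*$ is a connected component of the critical locus in $(X\setminus\{0\})\times\C^*$. On this open set, $\widetilde M^c$ therefore has a direct factor supported on $\Gamma^*$. Its part killed by the $\eta_i$ is a filtered connection $(\Lc,F)$ on $\Gamma^*$. Adjunction for mixed Hodge modules gives a filtered morphism
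\[
\varepsilon_*\iota_!\Lc\to\widetilde M^c.
\]

The class $\sigma$ defines a section of $F_j\Lc$ of degree $k$ and weight $l$. In the new coordinates, the operator in \eqref{2.1} is $\dd_{x_1}x_1+\sum\dd_{\eta_i}\eta_i$, and the weight is given by the operator
\[
\textstyle e_1\dd_{x_1}x_1+\sum e_i\dd_{\eta_i}\eta_i-\tr e-\dd_\la\la+1.
\]
So our section is a generalized eigenvector of $\dd_{x_1}x_1$ and $\dd_\la\la$, with eigenvalues $d(k-c)$ and $de_q(k-c)-\tr e-l+1$. Both are positive. The section thus lies in the Deligne extension $\Lc^{>-1}$, whose residues have eigenvalues in $(-1,0]$. We have $\Lc^{>-1}\cap\iota_*F_j\Lc\subset F_j\iota_!\Lc$, see \cite[3.10--11 and 3.27]{Sa2}.

Lift the image of the section in $F_j\widetilde M^c$ to $F_jV^c\widetilde B$, and take the component of degree $k$ and weight $l$. This has the form $\la^{-l}a(\la^ex)$ and is a polynomial in $\la$, so $a\in B_k^{\ge l}$. The other properties follow by restricting to $\la=1$.
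\end{proof}

\begin{cor}\label{C4.2}
We have $(n-d\,\at_q)\,e_q\le\tr e$ for every $q\in{\rm Sing}\,Z$.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{L4.1} applies to $\sigma=\de$ with $j=0$, $c=\at_q$, $k=\frac{r+n}d$ and $l=re_q+1$, for any large integer $r$. Write $a=\sum_{i\ge0}a_iu^i\de$. Each monomial $x^\nu$ of $a_0$ satisfies $|\nu|=r$ and $e\cdot\nu>re_q$, so it vanishes at $q$. Hence the class of $a$ in $\Gr_V^c\G_q$ is zero, a contradiction.
\end{proof}

View $f(z,y)$ as an unfolding of the isolated singularity $f(0,y)$. Its Gauss-Manin system is $\G:=B/\sum\dd_{y_i}B$. It carries the higher residue pairing $K$ of K.~Saito \cite{SK2}, see also \cite{Sa1}, \cite[Chapter 10]{He}. This pairing is homogeneous, hence takes values in $\C[z,u,u^{-1}]$. We use the following properties.
\begin{itemize}
\item[(K1)] It is $\C[z]$-bilinear and horizontal for $\dd_z$, and $K(ua,b)=-K(a,ub)=uK(a,b)$.
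\item[(K2)] For $g,g'\in S$ we have $K(g\de,g'\de)\in\C[z,u]$. Its value at $u=0$ is the Grothendieck residue of $gg'$ with respect to the $\dd_{y_i}f$.
\item[(K3)] At $z=1$ it is the sum of the higher residue pairings of the $\G_q$ over all critical points $q$ of $h$. These induce perfect pairings $\Hc_q\times\Hc_q\to\C[[u]]$ lifting the residue pairings.
\item[(K4)] Let $\langle\ ,\ \rangle_q$ be the coefficient of $u^0$ in the local pairing. If $h(q)=0$, then $\langle V^c,V^{>m-c}\rangle_q=0$.
\end{itemize}
Put $H:=\det(\dd_{y_i}\dd_{y_j}f)$. The residue of $gH$ at $q$ is $g(q)\mu_q$, and the total residue of $H$ is $(d-1)^m$.

\begin{lem}\label{L4.3}
We have $\dd_z(H\de)\in z\G$.
\end{lem}

\begin{proof}
We compute in $\G/z\G$, restricting all functions to $z=0$. Let $g:=\dd_zf$, and let subscripts denote derivatives in $y$. Let $(A^{ij})$ be the adjugate matrix of $(f_{ij})$. Then $\dd_zH=\sum A^{ij}g_{ij}$ and $\sum_i\dd_{y_i}A^{ij}=0$. Integrating by parts twice, and using $(d-1)f_i=\sum_jf_{ij}y_j$, we get
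\[
\textstyle(\dd_zH)\de=g\sum A^{ij}\bigl(u^{-2}f_if_j-u^{-1}f_{ij}\bigr)\de=\bigl(\frac d{d-1}u^{-2}f-mu^{-1}\bigr)gH\de.
\]
The polynomial $gH$ has degree $d-1+m(d-2)$. So the relation $\sum\dd_{y_i}(y_igH\de)=0$ gives $du^{-1}fgH\de=(m+1)(d-1)gH\de$. Hence $(\dd_zH)\de=u^{-1}gH\de$, which is the assertion.
\end{proof}

\begin{prop}\label{P4.4}
Assume $\bt_f(-\al)\ne0$. Then there are $v_q\in V^{\at_q}\G_q$ for $q\in{\rm Sing}\,Z$ such that $(n+ds)v_q=\de$ and
\begin{align}
\textstyle\sum_q\langle v_q,H\de\rangle_q&=(d-1)^m,\label{4.1}\\
\textstyle\sum_q\langle v_q,a\rangle_q&=0\qquad\text{for all }a\in F_0B_{m-\al}.\label{4.2}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{L2.2} there is $v\in G_{\al+1/d}$ with $\dd_zv=\de$ in $\G$. By \eqref{2.1} we have $(n+ds)v=z\de$ in $\G$. Let $v_q$ be the image of $v$ in $\G_q$. If $h(q)=0$, then $v_q\in V^{\at_q}$, since $v\in G$. If $h(q)\ne0$, then $s:\Gr^F_j\G_q\to\Gr^F_{j+1}\G_q$ is multiplication by $-u^{-1}h$, and is bijective. So $v_q\in u\Hc_q$ and $\langle v_q,\Hc_q\rangle_q=0$ in this case. By (K3), the two sums are therefore the coefficients of $u^0$ in $K(v,H\de)$ and $K(v,a)$ at $z=1$.

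Now $K(\de,H\de)$ has degree $0$, and $H\de$ has degree $m-\al+\frac2d$. So $K(v,a)$ has degree $-\frac1d$, and its coefficient of $u^0$ vanishes. Similarly $K(v,H\de)$ has degree $\frac1d$, so its coefficient of $u^0$ is $c_0z$ with $c_0\in\C$. By (K1) and Lemma~\ref{L4.3},
\[
\dd_zK(v,H\de)\equiv K(\de,H\de)\pmod z.
\]
Hence $c_0=(d-1)^m$ by (K2).
\end{proof}

\begin{rem}\label{R4.5}
Let $\Delta$ be the discriminant of forms of degree $d$, and put $\mu:=\sum_{q\in{\rm Sing}\,Z}\mu_q$. Normalize $z(q)=1$. There is a constant $c_f\ne0$ such that, for any form $g$ of degree $d$,
\begin{equation}\label{4.3}
\textstyle\Delta(f+\tau g)=c_f\,\tau^\mu\prod_qg(q)^{\mu_q}+O(\tau^{\mu+1}),
\end{equation}
compare \cite{Di}. Indeed, near $f$ the discriminant is a unit times the product of the $\mu$ small critical values in the chart $z=1$, and those coming from $q$ are $\tau g(q)+o(\tau)$. We also have
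\[
\Delta\bigl(f(\la^ex)+\tau g(x)\bigr)=\la^{d(d-1)^m\tr e}\,\Delta\bigl(f(x)+\tau g(\la^{-e}x)\bigr).
\]
Take $g=\ell^d$ with $\ell$ a general linear form. The left-hand side is then divisible by $\tau^\mu$, and the coefficient of $\tau^\mu$ is a nonzero {\it polynomial} $R(\la)$ with
\begin{equation}\label{4.4}
\textstyle{\rm ord}_{\la=0}R=d\bigl((d-1)^m\tr e-\sum_q\mu_qe_q\bigr).
\end{equation}
\end{rem}

\section{Proofs of Theorems~\ref{T2} and \ref{T1}}\label{S5}

We first prove Theorem~\ref{T2}. By Theorem~\ref{T3} there is a bad point $p$, and it is unique by Lemma~\ref{L2.3}. We have $\at_q>\al$ for $q\ne p$, since $\bt_q$ divides $\bt_f$.

\subsection{Case I} Assume $p$ is weighted homogeneous. By the proof of Corollary~\ref{C2}, $f$ has a dilation $\sum e_ix_i\dd_i$ with $e\in\Z^n$. We take $f_0=f$ and apply Proposition~\ref{P1.1}. The singular points are isolated, hence fixed by the $\C^*$-action. Corollary~\ref{C4.2} for $e$ and $-e$ gives $(n-d\at_q)e_q=\tr e\ne0$. So a local equation at $q$ has nonzero weight $-de_q$, and lies in its Jacobian ideal. Thus $q$ is weighted homogeneous by \cite{SK1}. Finally $R(\la)$ is constant, so \eqref{4.4} gives \eqref{E}.

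\subsection{Case II} Assume $p=[1:0:\dots:0]$, and $f(1,x_2,\dots,x_n)$ is semi-weighted-homogeneous in these coordinates with weights $w_2,\dots,w_n$. We take $y=(x_2,\dots,x_n)$, and for $z$ the sum of $x_1$ and a general linear form in $y$. Then $h$ has the same weighted principal part at $p$ as $f(1,y)$. Put $w_1:=0$ and
\[
e_i:=\rho(dw_i-1),
\]
where $\rho$ is a positive integer clearing the denominators. We have $e\cdot\nu\ge0$ for the monomials of $f$, and
\[
e_p=-\rho,\qquad\tr e=\rho(d\at_p-n)<0.
\]
By Corollary~\ref{C4.2},
\begin{equation}\label{5.1}
d\,e_q(\at_q-\al)\ge-\tr e>0\qquad\text{for singular points }q\ne p.
\end{equation}
Let the $v_q$ be as in Proposition~\ref{P4.4}.

\medskip\noindent{\it Step 1: the bad point.}
If $g$ has weighted order $\ge c$ at $p$, then $g\de\in V^{c+\at_p}\G_p$, see for instance \cite[Section 3.4]{BBV}. The Hessian has weighted order at least $m-2\at_p$, so $H\de\in V^{m-\at_p}\G_p$. Since the monodromy is finite, $s=-\at_p$ on $\Gr_V^{\at_p}\G_p$, and $v_p=\de/(n-d\at_p)$ there. By (K4),
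\begin{equation}\label{5.2}
\langle v_p,a\rangle_p=\frac{\langle\de,a\rangle_p}{n-d\at_p}\qquad\text{for }a\in V^{m-\at_p}\G_p.
\end{equation}
In particular $\langle v_p,H\de\rangle_p=\mu_p/(n-d\at_p)$.

Put $l:=-2\tr e$ and $A:=F_{-1}B\cap B_{m-\al}^{\ge l}$. A monomial $x^\nu u^j\de$ of $A$ satisfies $\frac{|\nu|}d+j=m-2\al$, hence
\[
w\cdot\nu+j=\frac{e\cdot\nu}{\rho d}+m-2\al\ge m-2\at_p.
\]
So $A$ maps into $u\Hc_p\cap V^{m-\at_p}\G_p$, and \eqref{5.2} gives $\langle v_p,A\rangle_p=0$.

\medskip\noindent{\it Step 2: the other singular points.}
By \eqref{5.1}, Lemma~\ref{L4.1} applies at each $q\ne p$ with $k=m-\al$, $l=-2\tr e$, $j=-1$ and any $c\le m-\at_q$. By increasing induction on $c$, the map
\[
A\longrightarrow\bigoplus_{q\ne p}u\Hc_q\big/\bigl(u\Hc_q\cap V^{>m-\at_q}\bigr)
\]
is therefore surjective. By \eqref{4.2}, (K4) and Step 1, we get $\langle v_q,u\Hc_q\rangle_q=0$ for each $q\ne p$. Hence $v_q\in\Hc_q$ by (K3).

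Write $v_q\equiv g\de$ modulo $u\Hc_q$. In $\Gr_V^{\at_q}\G_q$ we have $\de=g(q)(n+ds)\de$, and $s+\at_q$ is nilpotent. So $g(q)=1/(n-d\at_q)$, and
\[
\langle v_q,H\de\rangle_q=\frac{\mu_q}{n-d\at_q}.
\]
Together with Step 1 and \eqref{4.1}, this proves \eqref{E}. Moreover $sv_q\in\Hc_q$, which means that $hg$ lies in the Jacobian ideal. As $g$ is a unit, $q$ is weighted homogeneous by \cite{SK1}.

\medskip\noindent{\it Step 3: the degeneration.}
Put $f_0:=\lim_{\la\to0}f(\la^ex)$, and let $Z_0$ be the hypersurface it defines. It has the dilation $\sum e_ix_i\dd_i$. By \eqref{5.1} we have $e_q\ge\tr e/(n-d\at_q)$ for $q\ne p$, and equality holds for $q=p$. So \eqref{E} gives
\[
\textstyle\sum_q\mu_qe_q\ge(d-1)^m\tr e.
\]
By \eqref{4.4} it follows that $R(0)\ne0$. Thus $\Delta(f_0+\tau\ell^d)$ vanishes to order exactly $\mu$ at $\tau=0$. In particular it is not identically zero, so $Z_0$ has no singular point on $\ell=0$. Hence $Z_0$ has only isolated singularities, and by \eqref{4.3} the sum of their Milnor numbers is $\mu$.

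Consequently, for small $\la$, all the critical points of $f(\la^ex)|_{\ell=1}$ near a singular point $q_0$ of $Z_0$ lie on the zero level. By the non-splitting theorem \cite{Le}, there is only one of them. So $q\mapsto q_0:=\lim_{\la\to0}\la^{-e}q$ is a bijection from ${\rm Sing}\,Z$ to ${\rm Sing}\,Z_0$, and $(Z,q)$ is a $\mu$-constant deformation of $(Z_0,q_0)$. The two germs have the same spectrum by \cite{Va1}.

For $q\ne p$, the germ $(Z_0,q_0)$ is weighted homogeneous as in Case I, since $e_q\ne0$. The spectrum of a weighted homogeneous isolated singularity determines its weights, normalized to be $\le\frac12$. So $(Z,q)$ and $(Z_0,q_0)$ have the same weights. At $p$, the hypersurface $Z_0$ is defined by the weighted principal part of $f(1,y)$. By Remark~\ref{R1.2}, corresponding singular points thus have the same zeta function. Also $\chi(Z)=\chi(Z_0)$, since this number depends only on $n$, $d$ and $\mu$. Hence $\zeta_f=\zeta_{f_0}$ by \eqref{1.1}. By Proposition~\ref{P1.1} for $f_0$, this is a linear combination of the $\zeta_q$. This proves Theorem~\ref{T2}.\qed

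\subsection{Proof of Theorem~\ref{T1}}
The first assertion is Lemma~\ref{L2.3}. By Theorem~\ref{T2}, the hypothesis of Lemma~\ref{L3.1} is satisfied. Condition (ii) of that lemma also holds. Indeed, $\Sigma$ is finite. If $p$ is bad, then $\at_p\ge\al-\frac1d$, and by Remark~\ref{R1.2} the only possible pole of $(s+1)\zeta_p$ is $-\at_p\ne-\al$.\qed

\begin{rem}\label{R5.1}
The degeneration in Case II is really needed. Let
\[
f=x_1x_2^4+x_2^2x_3^3+x_3^5+\dots+x_n^5.
\]
The only singular point of $Z$ is $[1:0:\dots:0]$. It is linearly semi-weighted-homogeneous with weights $\frac14,\frac15,\dots,\frac15$, and is not weighted homogeneous. By the argument in Case I, $f$ has no dilation.

Nevertheless $\bt_f(-\al)\ne0$. Indeed, $x_2^4x_3^6\de\in\dd_1B$. Applying $\dd_2x_2-4\dd_1x_1$ to $x_2^2x_3^3\de$ and then to $\de$, we see that both of these lie in $\sum\dd_iB$. No monodromy eigenvalue at the singular point is a fifth root of unity. So $M^\al$ is supported at the origin, and vanishes in degrees $>\al$. By Lemma~\ref{L2.1} and \eqref{3.1} we get $\beta(s)\de\in V^{>\al}$, and the claim follows from (V3).
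\end{rem}

\end{document}
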